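\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}

\begin{document}

\title{A short proof that $\cA_q(5,3)=2(q^3+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime power $q$ we write down an optimal mixed--dimension subspace
code of minimum distance $3$ in $\PG(4,q)$, using only the multiplication of
$\GF(q^3)$ and one linear map. Together with a pigeonhole argument for the
upper bound, this gives a short self--contained proof that
$\cA_q(5,3)=2(q^3+1)$.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and a vector space $V$ of dimension $n$ over $\GF(q)$. A
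{\em subspace code} is a set of subspaces of $V$, whose dimensions may differ.
The distance between two codewords $X,Y$ is
$d_s(X,Y)=\dim(X+Y)-\dim(X\cap Y)$, and $\cA_q(n,d)$ stands for the largest
size of a code with minimum distance $d$. Such codes serve to correct errors in
random network coding. This note gives a new proof of the equality
$$
\cA_q(5,3)=2(q^3+1).
$$

The result was obtained independently by Honold, Kiermaier and Kurz
\cite[Theorem 3.3]{HKK} and by Cossidente, Pavese and Storme \cite{CPS}. The
proof in \cite{CPS} studies the orbits of a Heisenberg group when $q$ is odd,
and uses a second group, a pencil of quadrics and the Klein quadric when $q$ is
even. The shorter proof in \cite{HKK} starts from a lifted Gabidulin code of
$q^6$ planes of $\PG(5,q)$, adds two planes, and shortens the result in a point
and a hyperplane. It rests on the minimum distance of the Gabidulin code, on
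the numbers of codewords through a point and in a hyperplane, and on the
behaviour of distances under shortening.

The proof below stays in $\PG(4,q)$, is the same for all $q$, and needs no
auxiliary code, linearized polynomial or group. Almost all of our lines and
planes are indexed by elements $a$ and $b$ of $\GF(q^3)$, in such a way that
{\em whether line $a$ lies in plane $b$ depends only on the product $ab$}. One
line of computation (Lemma \ref{key}) then excludes all these incidences at
once.

To our knowledge this way of placing the lines relative to the planes is new.
The other ingredients are not. Graphs of multiplication maps are the standard
source of partial spreads and their duals, see \cite{B}. Replacing a regulus by
its opposite is classical \cite{Br}, and Ghatak \cite{G} applied it to the
present problem for $q=2$. A regulus also completes the set of lines in the
even case of \cite{CPS}, and both \cite{CPS} and \cite{HKK} add a last plane
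through a line missed by all the other planes.

\subsection{Preliminaries}

From now on $n=5$. Dimensions are vector space dimensions, so points, lines,
planes and solids have dimension $1,2,3$ and $4$. The following upper bound is
known \cite{CPS,HKK}, and contains Beutelspacher's bound \cite{B} for partial
line spreads of $\PG(4,q)$. We prove it directly.

\begin{lemma}\label{upper}
A code $\cC$ with minimum distance at least $3$ has at most $q^3+1$ codewords
of even dimension, and at most $q^3+1$ of odd dimension.
\end{lemma}
\begin{proof}
Taking orthogonal complements preserves distances and changes the parity of the
dimension, so we consider even dimensions only. Since no two codewords are at
distance $2$, the lines of $\cC$ are pairwise skew and $\cC$ has at most one
solid. Let $m$ be the number of lines of $\cC$. If $m=0$, at most two codewords
have even dimension. So let $m>0$; then $\{0\}\notin\cC$.

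If $\cC$ has a solid, then no line of $\cC$ lies in it, so each line covers $q$
of the $q^4$ points outside it. Hence $m+1\le q^3+1$.

If $\cC$ has no solid, we may assume $m-1\ge q^3>(q-1)(q^2+q+1)$. Fix a line
$L\in\cC$. Each of the other $m-1$ lines spans with $L$ one of the $q^2+q+1$
solids through $L$. Hence some solid contains $L$ and at least $q$ further
lines of $\cC$. This solid meets every line, so counting its points gives
$m+q(q+1)\le q^3+q^2+q+1$, that is, $m\le q^3+1$.
\end{proof}

\section{The construction in arbitrary characteristic}

Put $F=\GF(q)$ and $K=\GF(q^3)$, and choose any $\theta\in K\setminus F$, so
that $1,\theta,\theta^2$ is a basis of $K$ over $F$. All spans are taken over
$F$. Let
$$
U=\langle 1,\theta\rangle,\qquad V=K\times U,
$$
and define an $F$--linear map $\rho\colon K\to U$ by
$$
\rho(1)=1,\qquad \rho(\theta)=0,\qquad \rho(\theta^2)=1+\theta .
$$
Then $\dim V=5$, and $\rho$ is surjective with kernel $\langle\theta\rangle$.

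\begin{lemma}\label{key}
No $c\in K$ satisfies $\rho(cu)=u$ for all $u\in U$.
\end{lemma}
\begin{proof}
If $\rho(c)=1$, then $c=1+t\theta$ with $t\in F$, and so
$\rho(c\theta)=t(1+\theta)\ne\theta$.
\end{proof}

Let $\cL$ consist of the $(q^3-q)+(q+1)$ lines
\begin{align*}
L_a&=\{(au,u)\mid u\in U\}, && a\in K\setminus F,\\
M_Z&=Z\times Z, && Z \text{ a $1$--dimensional subspace of } U,
\intertext{and let $\cP$ consist of the $q^3+1$ planes}
P_b&=\{(x,\rho(bx))\mid x\in K\}, && b\in K,\\
P_\infty&=\langle\theta^2\rangle\times U.
\end{align*}

\begin{theorem}\label{main}
The $q^3+1$ lines of $\cL$ are pairwise skew, any two of the $q^3+1$ planes of
$\cP$ meet in exactly one point, and no plane of $\cP$ contains a line of
$\cL$. Consequently $\cA_q(5,3)=2(q^3+1)$ for every prime power $q$.
\end{theorem}
\begin{proof}
{\em Two lines.} Let $(x,u)\in V$ be nonzero. If it lies on $L_a$, then $x$ and
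$u$ are linearly independent over $F$, and $a=x/u$. If it lies on $M_Z$, then
they are dependent, and $Z=\langle x,u\rangle$. So it lies on at most one line
of the list.

\smallskip\noindent
{\em Two planes.} Let $b,b'\in K$ be distinct. The vector $(x,\rho(bx))$ of
$P_b$ lies in $P_{b'}$ precisely when $(b-b')x\in\ker\rho=\langle\theta\rangle$,
and in $P_\infty$ precisely when $x\in\langle\theta^2\rangle$. In both cases
the intersection is a point.

\smallskip\noindent
{\em A line and a plane.} If $L_a\subset P_b$ with $b\in K$, then $\rho(abu)=u$
for all $u\in U$, against Lemma \ref{key}. The line $M_Z$ contains a nonzero
vector with first coordinate $0$, and $P_b$ does not. Finally, neither $L_a$
nor $M_Z$ lies in $P_\infty$: their first coordinates fill $aU$ and $Z$, and
neither of these is contained in $\langle\theta^2\rangle$.

\smallskip
Thus in $\cL\cup\cP$ two lines, or two planes, are at distance $4$, while a
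line and a plane are at distance at least $3$, with equality for $M_Z$ and
$P_\infty$. Hence $\cA_q(5,3)\ge 2(q^3+1)$, and Lemma \ref{upper} gives the
reverse inequality.
\end{proof}

The two remarks that follow are not needed for the theorem.

\begin{remark}
The lines $M_Z$ arise as follows. The usual partial spread of size $q^3+1$
consists of the lines $L_a$ for all $a\in K$, together with $U\times\{0\}$. It
cannot be used, because $L_0\subset P_\infty$ and $U\times\{0\}\subset P_0$.
Both offending lines belong to the regulus
$\{L_a\mid a\in F\}\cup\{U\times\{0\}\}$, and the $M_Z$ form the opposite
regulus.
\end{remark}

\begin{remark}
By the proof of Lemma \ref{upper}, an optimal code has $q^3+1$ lines and
$q^3+1$ planes, except that a solid may take the place of one line and a point
may take the place of one plane. All four possibilities are known to occur
\cite{CPS,HKK}, and the remaining three can be obtained here as well.

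Put $\sigma(x)=\rho((1+\theta)x)$. As $\sigma(1)=1$ and
$\sigma(\theta)=1+\theta$, the only $1$--dimensional subspace $Z$ of $U$ with
$\sigma(Z)\subseteq Z$ is $F$. Let $N_Z=\sigma^{-1}(Z)\times Z$, and consider
the $q^3$ lines and $q^3$ planes
$$
\cL'=\cL\setminus\{M_F\},\qquad
\cP'=\{P_b\mid b\in K\setminus\langle1+\theta\rangle\}\cup\{N_Z\mid Z\ne F\}.
$$
Two planes $N_Z$ meet in the point $\ker\sigma\times\{0\}$. For $P_b\in\cP'$,
the vectors of $P_b\cap N_Z$ correspond to the elements of
$b^{-1}W\cap(1+\theta)^{-1}W$, where $W=\rho^{-1}(Z)$. This intersection has
dimension $1$, since the $2$--dimensional space $W$ cannot be invariant under
multiplication by $b/(1+\theta)$, which generates the field $K$ over $F$.
Second coordinates show that the only line of $\cL$ that could lie in $N_Z$ is
$M_Z$, and this would force $\sigma(Z)\subseteq Z$. So no plane of $\cP'$
contains a line of $\cL'$.

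No member of $\cL'\cup\cP'$ contains the point $X=\{0\}\times F$, and, by
second coordinates, none lies in the solid $S=K\times F$. Hence
$\cL'\cup\cP'\cup\{X,S\}$ is an optimal code with a point and a solid. The line
$R=\langle1,\theta^2\rangle\times\{0\}$ misses $X$ and every line of $\cL'$. It
lies in no $P_b$ with $b\ne0$, as $\dim\ker\rho=1$, and in no $N_Z$ with
$Z\ne F$, as $\sigma(1)=1$. Hence $\cL'\cup\cP'\cup\{X,R\}$ is an optimal code
with a point and no solid. Its dual has a solid and no point.
\end{remark}

\end{document}
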